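# Learning Nondeterministic One-Clock Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that unambiguous one-clock timed automata can be learned in polynomial time from membership and equivalence queries, with no information about resets and with clock constants written in binary. This class contains languages that no deterministic timed automaton recognizes, whatever its number of clocks. The algorithm learns all one-clock automata weighted over the rationals or a finite field. For unambiguous targets, its hypotheses count accepting runs modulo 2. The same method decides equivalence of weighted or unambiguous one-clock automata in polynomial time. We then prove two unconditional lower bounds for learners whose hypotheses are timed automata with a fixed number of clocks. Automata with at most two accepting runs per word cannot be learned in polynomial time. General one-clock automata with $n$ locations require $2^{\Omega(n)}$ queries, even with arbitrarily large hypotheses.

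## 1 Introduction

Angluin's $L^*$ algorithm [4] identifies a deterministic finite automaton in polynomial time by asking a teacher membership and equivalence queries. The approach tolerates some nondeterminism. Automata weighted over a field are learnable in polynomial time [8]. This covers *unambiguous* automata, which have at most one accepting run per word, provided that hypotheses may be weighted (cf. [6]). General nondeterministic automata are hard to learn under cryptographic assumptions [7].

For timed automata [1], the learner must also find guards and resets, and it observes neither. An et al. [2] treated deterministic one-clock timed automata (DOTAs). If a *smart* teacher reveals the resets, their query bound is polynomial in the number of locations and in the largest constant $\kappa$. With a *normal* teacher, their algorithm guesses the resets and is exponential. They leave open the extension to nondeterministic one-clock timed automata (OTAs). These cannot in general be determinized or complemented. Their equivalence problem is decidable [17] but not primitive recursive [15].

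Later work follows two lines. The first keeps determinism. Xu et al. [23] choose resets by constraint solving, and Waga [22] and Teng et al. [20] allow several clocks. With a normal teacher, all three bounds are exponential. Doveri et al. [10] learn a canonical DOTA, whose guards are single regions and whose size therefore grows with $\kappa$. The second line admits nondeterminism in other models, namely real-time automata [3], which reset the clock at every step, and residual nominal automata [16]. On the decision side, Verwer et al. [21] bound the length of words distinguishing two DOTAs in discrete time. Bojańczyk et al. [9] decide equivalence of weighted register automata in polynomial time for a fixed number of registers. Timed automata translate into register automata [13], but the translation is exponential in the bit length of $\kappa$.

In this paper we determine how much ambiguity a polynomial-time learner of OTAs can handle.

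- **Unambiguous OTAs are learnable in polynomial time from a normal teacher**, with constants in binary. More generally, so are weighted OTAs (Theorem 1). Every OTA is thus learnable in polynomial time from a teacher who counts accepting runs.
- **Equivalence of weighted OTAs is decidable in polynomial time** (Theorem 2). The teacher can therefore be implemented efficiently when the target is known.
- **Two accepting runs are too many.** Unions of two DOTAs cannot be learned in polynomial time (Theorem 3). General OTAs need exponentially many queries even when computation and hypothesis size are unrestricted (Theorem 4).

We know of no earlier polynomial-time learner for a class of timed automata that cannot be determinized. As in the untimed case, our output is a weighted automaton and need not be deterministic or unambiguous. The lower bounds cover both ordinary and modulo-2 hypotheses with any fixed number of clocks.

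The main difficulty is that the answer to a query mixes runs that last reset the clock at different positions. We isolate one such position by a signed sum of four queries on slightly perturbed words. This gives access to a linear system whose dimension does not depend on the magnitude of the constants. The linear algebra follows [8, 19], and alternating sums of perturbed data values also appear in [9]. The lower bounds use the adversary method of [5, 14], and one of them uses the input repetition of [18].

Sect. 2 fixes the models. Sect. 3 presents the learning and equivalence algorithms, Sect. 4 the lower bounds, and Sect. 5 the remaining questions. All proofs are in Appendix A.

## 2 Preliminaries

Let $\mathbb K$ be $\mathbb Q$ or a fixed finite field. A *timed word* is a sequence $w=(a_1,d_1)\cdots(a_m,d_m)$ of actions $a_j\in\Sigma$ and delays $d_j\ge0$. Its length is $|w|=m$, its *time stamps* are $t_0=0$ and $t_j=d_1+\dots+d_j$, and its *duration* is $t_m$. It is *rational* if its delays are. For $s\ge0$, the word $s+w$ is obtained by adding $s$ to the first delay, and $s+\epsilon=\epsilon$.

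**Definition 1 (Weighted OTA).** A weighted OTA $\mathcal A$ has a finite set $Q$ of locations, each with an initial and a final weight in $\mathbb K$. It has finitely many transitions $(q,a,I,b,q')$, each with a weight in $\mathbb K$. The guard $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$, and $b\in\{\top,\bot\}$.

The clock starts at 0. From location $q$ with clock value $x$, the transition can read $(a,d)$ if $x+d\in I$. The new clock value is 0 if $b=\top$ and $x+d$ otherwise. The weight of a run is the product of its initial, transition and final weights. The *value* $f_{\mathcal A}(w)$ is the sum of the weights of all runs on $w$.

This is a special case of the model of [11]. We write $n=|Q|$, let $C$ consist of 0 and the finite endpoints of guards, and put $\kappa=\max C$. The size $\|\mathcal A\|$ is measured with all numbers in binary.

An ordinary OTA has transition weights 1, and initial and final weights in $\{0,1\}$. Its value over $\mathbb Q$ is the number of accepting runs, and it accepts a word if this number is positive. It is *unambiguous* if this number never exceeds 1. An *XOR-OTA* instead accepts when the number is odd, so XOR-OTAs are the weighted OTAs over $\mathbb F_2$. An unambiguous OTA has the same language under both readings.

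Ordinary and XOR automata with $k$ clocks are defined likewise. Their guards are conjunctions of comparisons of single clocks with natural numbers, and each transition resets a set of clocks.

**Example 1.** Over one action, consider the words whose last event occurs exactly one time unit after an earlier event. An OTA guesses the earlier event and resets its clock. It checks that the next delay is positive and that the clock equals 1 at the last event. The first check makes the automaton unambiguous. No deterministic timed automaton recognizes this language, since $k$ clocks cannot record $k+1$ events within one time unit.

The teacher holds a function $f=f_{\mathcal A}$. A *membership query* returns $f(w)$ for a rational word $w$. An *equivalence query* takes a weighted OTA $\mathcal H$, and either confirms $f_{\mathcal H}=f$ or returns a rational word on which the two differ. Over $\mathbb F_2$ this is the normal teacher of [2], with XOR-OTAs as hypotheses. For ordinary OTAs in Sect. 4, both queries refer to the accepted language. A learner runs in *polynomial time* if its running time is always polynomial in $\|\mathcal A\|$ and the largest bit size $\ell$ of a counterexample received so far.

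For an integer $g\ge1$, a *$g$-step function* on $[0,\infty)$ is constant on each open interval between consecutive multiples of $1/g$. Its *jumps* are
$$\partial^+X(x)=X(x)-X(x+),\qquad \partial^-X(x)=X(x-)-X(x)\quad(x>0).$$
A *breakpoint* is a point with a nonzero jump. We never apply $\partial^-$ at 0, and such terms are omitted from sums.

## 3 Learning Unambiguous and Weighted Automata

**Theorem 1.** *A deterministic algorithm learns every weighted OTA in polynomial time, given only $\Sigma$ and $\mathbb K$. If it is also given an integer $B>\kappa$ of polynomial bit length, it asks $O(n|C|^3)$ equivalence queries.*

Taking $\mathbb K=\mathbb F_2$ and $\mathbb K=\mathbb Q$ gives the following.

**Corollary 1.** *Unambiguous OTAs, and all XOR-OTAs, are learnable in polynomial time from a normal teacher, with XOR-OTAs as hypotheses. Every OTA is learnable in polynomial time from a teacher whose answers refer to the number of accepting runs.*

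We assume until Sect. 3.5 that $B$ is known.

### 3.1 Split automata

We first separate the behavior that depends on the current clock value from the behavior that does not.

**Definition 2 (Split automaton).** A split automaton has *free* and *timed* locations, an initial row vector $\alpha$, and a final column vector $\eta$ on the free locations. For each action $a$ it has three matrices:

- $A_a$, from free locations to all locations;
- $R_a(x)$, from timed locations to all locations, which is zero for large $x$;
- $N_a(x)$, from timed locations to timed locations, which is left-continuous in $x$ and satisfies $N_a(0)=0$.

Both $R_a$ and $N_a$ are 1-step functions with finitely many breakpoints. The value of a word $v$ is $\alpha z(v)$. The column $z(v)$ has a free part $\theta(v)$ and a timed part $\psi(v)$, given by $\theta(\epsilon)=\eta$, $\psi(\epsilon)=0$ and
$$\theta((a,x)v)=A_az(v),\qquad \psi((a,x)v)=R_a(x)z(v)+N_a(x)\psi(x+v).\tag{1}$$

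This is a weighted OTA in which $A_a$ and $R_a$ describe resetting transitions and $N_a$ describes the others. Three facts follow from (1) by induction on $v$:

- $\theta(s+v)=\theta(v)$.
- $\psi(s+v)=0$ if $s$ exceeds all breakpoints.
- $s\mapsto\psi(s+v)$ is a $g$-step function if $g$ is a common denominator of the delays of $v$.

**Lemma 1.** *Every weighted OTA can be transformed in polynomial time into an equivalent split automaton with $\nu=n|C|$ free and $\nu$ timed locations. Its breakpoints lie in $C^*=\{c'-c: c,c'\in C,\ c\le c'\}$.*

We fix this split automaton for the target. The learner does not know it.

Let $u$ have actions $a_1,\dots,a_m$, time stamps $t_0,\dots,t_m$ and prefixes $u_0,\dots,u_m$. We define a row vector $\zeta(u)$, with free part $\sigma(u)$ and timed part $\rho(u)$, by $\zeta(\epsilon)=\alpha$ and
$$\begin{aligned}\tau_p(u)&=\rho(u_p)\,N_{a_{p+1}}(t_{p+1}-t_p)\cdots N_{a_m}(t_m-t_p),\\ \zeta(u(a,d))&=\sigma(u)A_a+\sum_{p=0}^m\tau_p(u)\,R_a(t_m+d-t_p).\end{aligned}\tag{2}$$
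Thus $\tau_p(u)$ collects the runs in timed locations whose last reset was at position $p$. In particular, $\zeta(u(a,B))=\sigma(u)A_a$.

**Lemma 2.** *For all words $u$ and $v$,*
$$f(uv)=\sigma(u)\theta(v)+\sum_{p=0}^m\tau_p(u)\,\psi((t_m-t_p)+v).\tag{3}$$

### 3.2 Membership query

The observation table is indexed by *rows* $r$ and *tests* $e$. They denote row vectors $\langle r\rangle$ and column vectors $\langle e\rangle$ of the target.

- A *free row* is a rational word $u$. It denotes $\sigma(u)$.
- A *free test* is a rational word $v$. It denotes $\theta(v)$.
- A *timed row* has the form $r=(u;(b_1,k_1)\cdots(b_h,k_h))$, with $u$ rational, actions $b_j$, and integers $0\le k_1\le\dots\le k_h$. It denotes
$$\rho(u)N_{b_1}(k_1+1)\cdots N_{b_h}(k_h+1).$$
Its *level* is $k_h$. If $h=0$, we write $(u;)$ and the level is $-1$. The row $r(a,k)$ is obtained by appending $(a,k)$.
- A *timed test* is a pair $(v,\pm)$ with $v=(a,x)v'$ rational, where $x>0$ if the sign is $-$. It denotes $\partial^\pm\psi(v)$, the jump at $x$ of the function $y\mapsto\psi((a,y)v')$.

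We also put $\partial^\pm\psi(\epsilon)=0$. The *length* of a test is the length of its word. Every free test is *admissible* for every free row. A timed test is admissible for a timed row if its first delay exceeds the level of the row.

The next lemma replaces the smart teacher.

**Lemma 3 (Isolation).** *The words in both statements below can be computed in polynomial time without knowledge of the target.*

*(a) If $e$ is admissible for $r$, then $\langle r\rangle\langle e\rangle$ is a signed sum of at most four values of $f$.*

*(b) Let $r=(u;(b_1,k_1)\cdots(b_h,k_h))$, let $a\in\Sigma$, and let $c$ be an integer above the level of $r$. There are at most four words $w_j$ and signs $\lambda_j\in\{1,-1\}$ with*
$$\langle r\rangle\,\partial^\pm R_a(c)=\sum_j\lambda_j\zeta(w_j).$$
*Each $w_j$ has length $|u|+h+1$, and its duration exceeds that of $u$ by at most $c+1$. If $g$ is the least common denominator of $u$, then $4g$ is a common denominator of $w_j$.*

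**Definition 3 (Observation table).** A table consists of a set $D$ with $0\in D\subseteq C^*$ and the following data for each *sort* $i\in\{\mathrm{free},-1\}\cup D$.

- A list $S_i$ of *table rows*. These are free rows if $i=\mathrm{free}$, and timed rows of level $i$ otherwise.
- An equally long list $E_i$ of tests admissible for rows of that sort.

Each matrix $\mathbf T_i=(\langle r\rangle\langle e\rangle)_{r\in S_i,e\in E_i}$ must be invertible.

For a row vector $y$ on the locations of the appropriate kind, put
$$P_i(y)=(y\langle e\rangle)_{e\in E_i}\,\mathbf T_i^{-1}\in\mathbb K^{S_i}.$$
This is the unique combination of the rows in $S_i$ that agrees with $y$ on $E_i$. For a vector with free part $\sigma$ and timed part $\rho$, put $P(\sigma,\rho)=(P_{\mathrm{free}}(\sigma),P_{-1}(\rho))$. These maps are linear. By Lemma 3(a), the learner can compute $P_i(\langle r\rangle)$ for every row $r$ of sort $i$, and hence $P(\zeta(w))$ for every rational $w$.

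### 3.3 Hypothesis construction

The hypothesis $\mathcal H$ is a split automaton, and its data carry hats. Its free locations are the rows in $S_{\mathrm{free}}$, and its timed locations are all other table rows. Vectors are padded with zeros where necessary.

Put $\hat\alpha=P(\zeta(\epsilon))$. For $u\in S_{\mathrm{free}}$, put $\hat\eta_u=f(u)$, and let row $u$ of $\hat A_a$ be $P(\zeta(u(a,B)))$. For a timed table row $r$ of level $i$, define the following.

- If $x>\max(i,0)$, row $r$ of $\hat N_a(x)$ is $P_c(\langle r(a,c)\rangle)$, where $c$ is the largest element of $D$ strictly below $x$. Otherwise this row is zero.
- Row $r$ of $\hat R_a(x)$ is
$$\sum_{c\in D,\ c>i}\Big(\mathbf 1[x\le c]\,P\big(\langle r\rangle\partial^+R_a(c)\big)+\mathbf 1[x<c]\,P\big(\langle r\rangle\partial^-R_a(c)\big)\Big).$$

The last expression is computed by Lemma 3(b). All breakpoints of $\mathcal H$ lie in $D$. For $c\in D$ with $c>i$, row $r$ of $\partial^\pm\hat R_a(c)$ equals $P(\langle r\rangle\partial^\pm R_a(c))$.

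Each table row $r$ has a *prediction* $\hat r$, namely the unit vector of its location. We also assign predictions to two kinds of *boundary rows*.

1. Call $w$ a *boundary word* if it is $\epsilon$, a word $u(a,B)$ with $u\in S_{\mathrm{free}}$, or one of the words $w_j$ used for $\hat R$. The rows $w$ and $(w;)$ are boundary rows, with predictions $P_{\mathrm{free}}(\sigma(w))$ and $P_{-1}(\rho(w))$.
2. Let $r$ be a timed table row of level $i$, and let $k\ge\max(i,0)$ be an integer. Then $r(a,k)$ is a boundary row, and its prediction is row $r$ of $\hat N_a(k+1)$.

Let $\hat e$ be the column that the test $e$ denotes in $\mathcal H$. A pair $(r,e)$ is *faulty* if $e$ is admissible for $r$ and $\langle r\rangle\langle e\rangle\ne\hat r\hat e$. The learner can check this by Lemma 3(a).

### 3.4 Equivalence query and counterexample processing

The rows above also allow a teacher who knows the target to answer equivalence queries.

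**Theorem 2.** *Equivalence of weighted OTAs is decidable in polynomial time. If two automata differ, a rational counterexample of length $O(n|C|^3)$ is found in polynomial time, where $n$ and $C$ refer to their disjoint union. In particular, language equivalence and universality of unambiguous OTAs are in $\mathsf P$.*

**Remark 1.** Inclusion behaves differently. Give every transition of a two-clock automaton its own action, and project onto each clock. This reduces two-clock reachability, which is PSPACE-complete [12], to nonemptiness of the intersection of two DOTAs. Hence inclusion between DOTAs and universality of a union of two DOTAs are PSPACE-hard.

The learner *makes progress* if it does one of two things. Either it adds a new element of $C^*$ to $D$, with empty lists for the new sort, or it adds a row and a test to one sort while keeping $\mathbf T_i$ invertible. Two lemmas turn any counterexample into progress. Their procedures take time polynomial in $\log B$ and the sizes of the table and the given word or pair.

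**Lemma 4.** *Given a faulty pair $(r,e)$ with a boundary row $r$, the learner either makes progress or finds a faulty pair $(s,e)$ with a table row $s$.*

**Lemma 5.** *(a) Given a counterexample $w$, the learner finds a faulty pair with a boundary row and a test of length $|w|$.*

*(b) Given a faulty pair with a table row and a test of length $m$, we have $m\ge1$. The learner either makes progress or finds a faulty pair with a boundary row and a test of length $m-1$.*

### 3.5 Learning algorithm and complexity

**Algorithm 1.**

1. Set $D=\{0\}$ and let all lists be empty.
2. Construct $\mathcal H$ and ask an equivalence query. If the answer is positive, return $\mathcal H$.
3. Apply Lemma 5(a) to the counterexample.
4. Apply Lemma 4 and Lemma 5(b) alternately until progress is made. Go to step 2.

Step 4 terminates because the tests get shorter. Each $\mathbf T_i$ has rank at most $\nu$, and there are at most $|C^*|+2$ sorts. The algorithm therefore makes progress at most
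$$t_{\max}=|C^*|+(|C^*|+2)\nu=O(n|C|^3)$$
times. The appendix bounds the sizes of all numbers and removes the need to know $B$, which completes the proof of Theorem 1.

## 4 Learning Ambiguous Automata

Both lower bounds use targets that almost all agree, on each word, with a language that the hypotheses cannot express.

**Lemma 6.** *Let $\mathcal F$ be a finite family of targets, $M$ a timed language, and $W$ a set of rational words. Suppose that each timed word is classified differently from $M$ by at most a fraction $\delta$ of $\mathcal F$. Then, for every correct learner, there is a target and an execution with all counterexamples in $W$ in which the learner either asks at least $1/\delta-1$ queries or produces a hypothesis that agrees with $M$ on $W$.*

### 4.1 Two accepting runs

**Theorem 3.** *For each $L\ge2$ there is a family of unions of two DOTAs, with two actions, $O(L^3)$ locations and constants of $O(L^3)$ bits, with the following property. Every learner whose hypotheses are ordinary or XOR automata with $k$ clocks must, on some target, ask at least $2^L-1$ queries or produce a hypothesis of size at least*
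$$2^{L/(k+1)}/(36L^5).$$
*Counterexamples of size polynomial in $L$ suffice to force this.*

Together, Corollary 1 and Theorem 3 show that, for these hypotheses and any fixed $k$, polynomial-time learnability holds for one accepting run per word and fails for two.

The targets use timing to force the input to repeat. Put $m=2L^2$ and $H=2^{mL+2}$. Divide an untimed word in $\{0,1\}^{2mL}$ into blocks $X_1Y_1\cdots X_LY_L$ of length $m$. For $1\le i\le L$ and $1\le j\le m$, let
$$V_{ij}=\mathbf 1[i<L]\,2^{(i-1)m+j}-\mathbf 1[i>1]\,2^{(i-2)m+j}.$$
Then $\sum_{i,j}|V_{ij}|<H/2$. If the $j$-th letter of a block is $b$, its *prescribed delay* is $H^2+bHV_{ij}$ in $X_i$ and $H^2+bV_{ij}$ in $Y_i$. For $x,y\in\mathbb F_2^m$, let $w_{x,y}$ be the word $(xy)^L$ with the prescribed delays.

For $\pi=(\pi_1,\dots,\pi_L)\in(\mathbb F_2^m)^L$, the target $\mathcal A_\pi$ is the union of two DOTAs.

- The first never resets. It accepts if the duration differs from $2mLH^2$.
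- The second always resets. It accepts if the length differs from $2mL$, if some delay is not the prescribed one, or if $\pi_i\cdot(X_i+Y_i)=0$ for all $i$.

The second automaton stores the position, one parity bit and two flags, so it has $O(mL)$ locations. The language $M$ consists of all words except the $w_{x,y}$ with $x\ne y$.

### 4.2 Hypotheses of unrestricted size

For untimed automata, the majority vote of the remaining candidates is a regular language. Polynomially many equivalence queries therefore suffice if hypotheses may be large. With a clock this fails.

**Theorem 4.** *For all $k\ge1$ and $L\ge2$ there is a family of OTAs with $6kL+2$ locations, $4kL$ actions and constants 0 and 1, with the following property. Every learner whose hypotheses are ordinary or XOR automata with $k$ clocks, of any size, asks at least*
$$\exp\!\Big(\frac{L}{200\,k\ln(2ek)}\Big)-1$$
*queries on some target. For fixed $k$ this is $2^{\Omega(n)}$.*

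Here the input encodes a matrix of bits, of which a run can inspect only a few per block. The actions are $a_{ij}$ and $b_{ij}$ for $1\le i\le L$ and $1\le j\le2k$. Let $\omega$ be the concatenation, for $i=1,\dots,L$, of the blocks
$$a_{i,1}\cdots a_{i,2k}\,b_{i,1}\cdots b_{i,2k}.$$
A timed word $w$ with untimed part $\omega$ defines $y(w)\in\mathbb F_2^{L\times2k}$. The bit $y_{ij}$ is 0 exactly when $b_{ij}$ occurs one time unit after $a_{ij}$.

A *chain* is a set of indices $(i,j)$ with at most one index in each block. A DOTA with two locations can compute the parity of $y(w)$ on a chain, or test whether $y(w)$ vanishes on it. It resets at $a_{ij}$ and compares the clock with 1 at $b_{ij}$, for each $(i,j)$ in the chain.

**Lemma 7.** *Let $\gamma=1/(100\ln(2ek))$. There are $kL-1$ chains such that every nonzero $y$ with even parity on all of them has more than $\gamma L$ nonzero entries.*

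Let $Z$ be the space of all $y$ with even parity on these chains. For each chain $\pi$ with exactly one index in every block, the target $\mathcal A_\pi$ is the union of the following DOTAs:

- one with $4kL+2$ locations that accepts if the untimed part is not $\omega$;
- one for each chain of Lemma 7, which accepts if the parity is odd;
- one that accepts if $y(w)$ vanishes on $\pi$.

The language $M$ consists of all words except those with untimed part $\omega$ and $y(w)\in Z\setminus\{0\}$.

## 5 Conclusion

We have given a polynomial-time learner and a polynomial-time equivalence test for weighted one-clock timed automata with binary constants. They apply to all unambiguous OTAs without any information about resets. For hypotheses with a fixed number of clocks, a second accepting run already rules out polynomial-time learning, and general OTAs require exponentially many queries.

We have not implemented the algorithms. We also do not know whether unambiguous OTAs can be learned in polynomial time with ordinary OTAs as hypotheses. Finally, Theorem 3 uses binary constants, so it leaves open the case of bounded ambiguity with unary constants.

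## A Proofs for Lemmas and Theorems

### Proof of Lemma 1

Let $M_a^\top(x)$ and $M_a^\bot(x)$ be the weight matrices of the resetting and non-resetting $a$-transitions enabled at clock value $x$. Let $\varphi(v)$ be the column of values of $v$ from each location with clock 0. Starting with clock $x$ gives $\varphi(x+v)$, so
$$\varphi((a,x)v)=M_a^\top(x)\varphi(v)+M_a^\bot(x)\varphi(x+v).$$
For $c\in C$, put $\varphi_c(v)=\varphi(c+v)$. Then
$$\varphi_c((a,x)v)=M_a^\top(c+x)\varphi_0(v)+M_a^\bot(c+x)\varphi_c(x+v).$$

Let $N_a^c(x)$ be the left limit of $M_a^\bot$ at $c+x$ if $x>0$, and let $N_a^c(0)=0$. The difference $M_a^\bot(c+x)-N_a^c(x)$ vanishes unless $c+x\in C$. In that case $\varphi_c(x+v)=\varphi_{c+x}(v)$, so the difference can be realized by resetting transitions.

Stack the columns $\varphi_c$ into one column $\varphi'$ of dimension $\nu$. We obtain
$$\varphi'((a,x)v)=R'_a(x)\varphi'(v)+N_a(x)\varphi'(x+v),$$
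where $N_a$ is block diagonal with blocks $N_a^c$. It is left-continuous and vanishes at 0. The breakpoints of $R'_a$ and $N_a$ lie in $C^*$.

By induction on $v$, the column $\varphi'(x+v)$ is the same for all $x>\kappa$. Call it $\theta(v)$, and put $\psi=\varphi'-\theta$. Substituting $\varphi'=\theta+\psi$ gives (1) with the block matrices
$$A_a=\big(R'_a(B)+N_a(B)\ \big|\ R'_a(B)\big),\qquad R_a(x)=\big(R'_a(x)+N_a(x)\ \big|\ R'_a(x)\big)-A_a,$$
where $B$ is any number above $\kappa$. Thus $R_a(x)=0$ for $x>\kappa$. Finally, take $\eta=\varphi'(\epsilon)$, and let $\alpha$ carry the original initial weights in block $c=0$ of both parts. ∎

### Proof of Lemma 2

We use induction on $|u|$. For $u=\epsilon$, the claim is $f(v)=\alpha z(v)$. For $u'=u(a,d)$, apply (3) to $u$ and $(a,d)v$, and expand by (1). By (2), the terms containing $z(v)$ sum to
$$\zeta(u')z(v)=\sigma(u')\theta(v)+\tau_{m+1}(u')\psi(v).$$
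The remaining terms are $\tau_p(u')\psi((t_m+d-t_p)+v)$ for $p\le m$. ∎

### Proof of Lemma 3

For a free row and a free test, (3) gives $\sigma(u)\theta(v)=f(u\,(B+v))$.

The other statements follow from one identity. Let $r=(u;(b_1,k_1)\cdots(b_h,k_h))$, and let $x\ge0$ be rational and above the level of $r$. Let $X$ be a matrix-valued $g$-step function, where $g$ is also a common denominator of $x$ and the delays of $u$. For a word $w$ with time stamps $t_p$ and a time $t$ at least its duration, put
$$\Phi(w,t)=\sum_p\tau_p(w)X(t-t_p).$$

Let $T$ be the duration of $u$, and put $\gamma=1/(2g)$ and $\delta=1/(4g)$. Define $w$, $w'$ and $(x_1,x_2)$ as follows.

- The word $w$ is $u$ followed by the actions $b_j$ at absolute times $T+k_j+\gamma$.
- If $T>0$, the word $w'$ is obtained from $w$ by moving all events at time $T$ to time $T-\gamma$. All other events keep their absolute times.
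- The pair $(x_1,x_2)$ is $(x,x+\delta)$ for the sign $+$, and $(x-\delta,x)$ for the sign $-$.

If $h>0$, then $x\ge k_h+1/g$. So in all cases $T+x_1$ is at least the duration of $w$ and $w'$. We claim that
$$\langle r\rangle\partial^\pm X(x)=\big(\Phi(w,T+x_1)-\Phi(w,T+x_2)\big)-\big(\Phi(w',T+x_1)-\Phi(w',T+x_2)\big),\tag{4}$$
where the second bracket is omitted if $T=0$. There are three kinds of positions $p$.

*Added or moved positions.* Here $T+x-t_p$ is a positive odd multiple of $\gamma$. Since $\delta<\gamma$, the function $X$ has the same value at $T+x_1-t_p$ and $T+x_2-t_p$. These positions contribute nothing.

*Positions of $u$ with $t_p<T$.* The prefix up to $p$ is the same in $w$ and $w'$. The factors of $\tau_p$ could differ only at moved events. But $T-t_p$ is a positive multiple of $1/g$, and each $N_a$ is constant on the intervals $(i/g,(i+1)/g]$. Hence $N_a(T-t_p-\gamma)=N_a(T-t_p)$, and $\tau_p(w)=\tau_p(w')$. These positions cancel between the two brackets.

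*Positions of $w$ with $t_p=T$.* If $p<|u|$, then $\tau_p(w)$ contains a factor $N_a(0)=0$. If $p=|u|$, then $\tau_p(w)=\langle r\rangle$, because $N_{b_j}(k_j+\gamma)=N_{b_j}(k_j+1)$. This position contributes $\langle r\rangle(X(x_1)-X(x_2))=\langle r\rangle\partial^\pm X(x)$.

This proves (4).

For (b), take $X=R_a$ and $x=c$. Let $w_t$ be $w$ followed by $a$ at time $t$. By (2), $\Phi(w,t)=\zeta(w_t)-\sigma(w)A_a$, and likewise for $w'$. The subtracted term does not depend on $t$, so it cancels within each bracket. The size bounds follow from the construction.

For (a) with the test $((a,x)v',\pm)$, take $X(y)=\psi((a,y)v')$, and let $g$ also be a common denominator of $v'$. By (3), $\Phi(w,t)=f(w_tv')-\sigma(w)\theta((a,0)v')$. Again the subtracted term cancels. ∎

### Proof of Theorem 2

Take the disjoint union of the two automata, negate the initial weights of one, and apply Lemma 1. We must decide whether the resulting function $f$ is zero. Put $B=\kappa+1$.

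We build a set $U$ of words and sets $U_i$ of timed rows of level $i$, for $i\in C^*\cup\{-1\}$. A word $u$ is represented by the vector $\zeta(u)$, and a row $r$ by $\langle r\rangle$. An item *offered* to a set is added only if its vector lies outside the span of that set. Offer $\epsilon$ to $U$, and apply these rules to every added item, for all $a\in\Sigma$.

- For $u\in U$, offer $u(a,B)$ to $U$ and $(u;)$ to $U_{-1}$.
- For $r\in U_i$ and $c\in C^*$ with $c\ge i$, offer $r(a,c)$ to $U_c$.
- For $r\in U_i$, $c\in C^*$ with $c>i$, and each sign, offer the words of Lemma 3(b) to $U$.

At most $(|C^*|+3)\nu$ items are added. Each rule increases the length ($|u|$ or $|u|+h$) by at most 1 and the duration by at most $B$. It multiplies the denominator by at most 4. All items and their vectors therefore have polynomial size, and the procedure takes polynomial time.

For $x\ge0$, let $\mathrm{lev}(x)$ be the largest element of $C^*\cup\{-1\}$ strictly below $x$. We show by induction on $m=|u|$ that, for every timed word $u$,
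$$\zeta(u)\in\operatorname{span}U,\qquad \tau_p(u)\in\operatorname{span}U_{\mathrm{lev}(t_m-t_p)}\quad(0\le p\le m).$$
By the first rule and linearity, $\zeta(u)\in\operatorname{span}U$ implies both $\rho(u)\in\operatorname{span}U_{-1}$ and $\sigma(u)A_a\in\operatorname{span}U$. This settles the base case, and it reduces the case $p=m$ to the claim on $\zeta(u)$.

Now append $(a,d)$ to $u$. Fix $p\le m$, and put $i=\mathrm{lev}(t_m-t_p)$ and $x=t_m+d-t_p$, so that $x>i$.

If $x=0$, then $\tau_p(u)N_a(x)=0$. Otherwise $N_a(x)=N_a(c+1)$ for $c=\mathrm{lev}(x)\ge\max(i,0)$. The second rule then gives $\tau_p(u)N_a(x)\in\operatorname{span}U_c$.

Since $R_a$ is eventually zero,
$$R_a(x)=\partial^+R_a(x)+\sum_{c\in C^*,\,c>x}\big(\partial^-R_a(c)+\partial^+R_a(c)\big).$$
All nonzero jumps here are at points of $C^*$ above $i$. The third rule gives $\tau_p(u)R_a(x)\in\operatorname{span}U$. By (2), this completes the induction.

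By (3), $f(u)=\sigma(u)\eta$ is linear in $\zeta(u)$. Thus $f$ is zero if and only if it vanishes on $U$. Any $u\in U$ with $f(u)\ne0$ is a counterexample of the stated length. ∎

### Proof of Lemma 4

First let $r=r_0(a,k)$ be of the second kind, and let $c$ be the largest element of $D$ with $c\le k$. The test $e$ is admissible for all rows $r_0(a,j)$ with $c\le j\le k$, and these rows have the same prediction.

Suppose that $\langle r_0(a,c)\rangle\langle e\rangle\ne\langle r_0(a,k)\rangle\langle e\rangle$. Binary search finds an integer $j\in(c,k]$ such that the entries for $j-1$ and $j$ differ. Then $N_a(j)\ne N_a(j+1)$, so $j$ is a breakpoint. Hence $j\in C^*\setminus D$, and we add it to $D$. If the two entries are equal, we replace $r$ by $r_0(a,c)$, and the pair remains faulty.

For either kind of boundary row, $r$ now belongs to a sort $i$ of the table, and $\hat r=P_i(\langle r\rangle)$. Consider
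$$\langle r\rangle\langle e\rangle-\sum_{s\in S_i}\hat r_s\,\langle s\rangle\langle e\rangle.$$
This is the Schur complement of $\mathbf T_i$ in the matrix extended by $r$ and $e$. If it is nonzero, we add $r$ to $S_i$ and $e$ to $E_i$. If it is zero, faultiness of $(r,e)$ gives
$$\sum_{s\in S_i}\hat r_s\big(\langle s\rangle\langle e\rangle-\hat s\hat e\big)\ne0.$$
So some pair $(s,e)$ is faulty, and we find it by trying each $s$. ∎

### Proof of Lemma 5

Write $\psi^+(v)=\lim_{s\downarrow0}\psi(s+v)$. All cases use the following search.

**Claim.** Let $v$ be a rational word and $x\in\mathbb N$. Let
$$Y(s)=\sum_j\lambda_j\Big(\zeta(w_j)z(s+v)-P(\zeta(w_j))\hat z(s+v)\Big)+\sum_l\mu_l\Big(\langle r_l\rangle\psi^+(x+s+v)-\hat r_l\hat\psi^+(x+s+v)\Big).$$
Here the $w_j$ are at most four boundary words, the $r_l$ are at most two timed boundary rows of level at most $x$, and $\lambda_j,\mu_l\in\{1,-1\}$. If the learner can evaluate $Y$ and $Y(0)\ne0$, then it can find a faulty pair with a boundary row and a test of length $|v|$.

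*Proof of the claim.* At $s=B$, all timed parts vanish in both automata. Therefore
$$Y(B)=\sum_j\lambda_j\big(\sigma(w_j)\theta(v)-P_{\mathrm{free}}(\sigma(w_j))\hat\theta(v)\big).$$
If this is nonzero, some free row $w_j$ forms a faulty pair with $v$. This covers $v=\epsilon$, for which $Y$ is constant.

Otherwise, let $g$ be the least common denominator of $v$, so that $Y$ is a $g$-step function. Binary search over the multiples of $1/(2g)$ in $[0,B]$ finds two neighbors at which $Y$ differs. One of them is a multiple $s$ of $1/g$, and $\partial^\pm Y(s)\ne0$ for the corresponding sign.

We expand this jump. The free parts do not depend on $s$. The first sum thus contributes the differences $\langle r\rangle\langle e\rangle-\hat r\hat e$ for $r=(w_j;)$ and $e=(s+v,\pm)$. The second sum is right-continuous in $s$, so it contributes only when the sign is $-$, and then $s>0$. The left jump of $\psi^+(x+s+v)$ is
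$$\partial^-\psi(x+s+v)+\partial^+\psi(x+s+v),$$
and the same holds in $\mathcal H$. Both tests $(x+s+v,\pm)$ are admissible for each $r_l$, because $x+s>x$. Hence the jump of $Y$ is a signed sum of at most eight differences $\langle r\rangle\langle e\rangle-\hat r\hat e$ for admissible pairs. One of these pairs is faulty. This proves the claim.

*Part (a).* Apply the claim to $Y(s)=f(s+w)-f_{\mathcal H}(s+w)$. It has the required form, with the single boundary word $\epsilon$.

*Part (b), free row.* Let $(u,e)$ be the faulty pair. Since $\hat\eta_u=f(u)=\sigma(u)\eta$, the test is nonempty, say $e=(a,x)v$. Put $w=u(a,B)$. By (1),
$$\sigma(u)\theta((a,x)(s+v))=\zeta(w)z(s+v).$$
The corresponding value in $\mathcal H$ is $P(\zeta(w))\hat z(s+v)$. The difference of these values can be evaluated by Lemma 3(a), and it is nonzero at $s=0$. Apply the claim.

*Part (b), timed row.* Let $r$ have level $i$, and let $e=((a,x)v,\pm)$ with $x>i$. Taking jumps in (1) gives
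$$\langle r\rangle\langle e\rangle=\langle r\rangle N_a(x)\,\partial^\pm\psi(x+v)+J(v),\tag{5}$$
where
$$J(v)=\langle r\rangle\partial^\pm R_a(x)\,z(v)+\langle r\rangle\partial^\pm N_a(x)\,\psi^+(x+v).$$
For the sign $-$, this uses the left-continuity of $N_a$, which also gives $\partial^-N_a=0$. The same identity holds in $\mathcal H$, with $\hat r$ in place of $\langle r\rangle$ and a function $\hat J$.

If $x=0$ or $v=\epsilon$, the first term on the right of (5) is zero in both automata. Otherwise it is the entry of the boundary row $r(a,\lceil x\rceil-1)$ on the admissible test $(x+v,\pm)$. Its counterpart in $\mathcal H$ is the predicted value of that entry. If the two differ, we have the required faulty pair.

Assume that they agree, so that $J(v)\ne\hat J(v)$. By (5) and Lemma 3(a), the learner can evaluate $J$ on every rational word.

If $x\notin D$, then $\hat J(v)=0$, since $\mathcal H$ has no breakpoint at $x$. Thus $J(v)\ne0$, and $x$ is a breakpoint of the target. We add $x\in C^*\setminus D$ to $D$.

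If $x\in D$, put $Y(s)=J(s+v)-\hat J(s+v)$. By the construction of $\hat R$, there are boundary words $w_j$ with
$$\langle r\rangle\partial^\pm R_a(x)=\sum_j\lambda_j\zeta(w_j),\qquad \hat r\,\partial^\pm\hat R_a(x)=\sum_j\lambda_jP(\zeta(w_j)).$$
For the sign $+$, we also have
$$\langle r\rangle\partial^+N_a(x)=\langle r(a,x-1)\rangle-\langle r(a,x)\rangle,$$
where the first term is omitted if $x=0$. Both rows are boundary rows of level at most $x$, and $\hat r\,\partial^+\hat N_a(x)$ is the corresponding difference of their predictions. So $Y$ has the form required by the claim, which finishes the proof. ∎

### Proof of Theorem 1

Assume first that $B$ is known. By Lemmas 4 and 5, each counterexample $w$ leads to progress after at most $|w|+1$ applications of Lemma 4. So Algorithm 1 asks at most $t_{\max}+1$ equivalence queries. It stops only when its hypothesis is correct. It remains to bound the sizes.

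*Rows.* Every added row is $\epsilon$ or $(\epsilon;)$, or arises from an earlier table row by one extension. The possible extensions are $u(a,B)$, a word of Lemma 3(b) with $c\in D$, and $r(a,c)$ with $c\in D$. Hence every table row satisfies $|u|+h\le t_{\max}$ and has duration at most $t_{\max}B$. Its delays have common denominator $4^{t_{\max}}$, and its integers $k_j$ are below $B$.

*Tests.* Let $g$ be the least common denominator of a counterexample $w$. Each application of Lemma 5 preserves the denominator $g$ and increases the duration of the test by at most $B$. All tests derived from $w$ therefore have size polynomial in $\ell$ and $\log B$. The same holds for the number of steps in each binary search.

*Weights.* All query words have polynomial size, so their values have polynomial bit size. The weights of each hypothesis are computed directly from these values by inverting the matrices $\mathbf T_i$. They too have polynomial bit size. A hypothesis is evaluated on a word in polynomial time by (2) and (3).

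Thus there is a fixed polynomial $p$ with the following property. If $s\ge\|\mathcal A\|$ and $B=2^s+1$, the algorithm has at every moment used at most $p(s,\ell)$ steps.

If $B$ is unknown, run the algorithm with $B=2^s+1$ for $s=1,2,4,\dots$. Abandon a run as soon as a step cannot be carried out or the bound $p(s,\ell)$ is exceeded. Any returned hypothesis has been confirmed by the teacher. The first run with $s\ge\|\mathcal A\|$ succeeds, if it is reached. The total time is therefore polynomial. ∎

### Proof of Lemma 6

Answer membership queries according to $M$. Answer each equivalence query with a word of $W$ on which the hypothesis and $M$ disagree. Stop when the learner has asked at least $1/\delta-1$ queries or produces a hypothesis for which no such word exists.

Each answer concerns one word, and it is legal for every target that agrees with $M$ on that word. Fewer than $1/\delta$ answers are given, so they are all legal for some target.

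Suppose that the learner halts earlier, after $q<1/\delta-1$ queries, with an output that disagrees with $M$ on a word of $W$. Since $(q+1)\delta<1$, some target agrees with $M$ on this word and on the $q$ earlier words. For that target all answers were legal and the output is wrong, a contradiction. ∎

### Proof of Theorem 3

*The targets almost agree with $M$.* If $b_{ij}$ are bits, then
$$\sum_{i,j}b_{ij}V_{ij}=\sum_{i<L}\sum_j(b_{ij}-b_{i+1,j})\,2^{(i-1)m+j}.$$
The powers of 2 on the right are distinct, and their coefficients lie in $\{-1,0,1\}$. So the sum vanishes exactly when $b_{ij}=b_{i+1,j}$ for all $i<L$ and all $j$.

A word of length $2mL$ with prescribed delays has duration $2mLH^2+HF+G$. Here $F$ and $G$ are sums of the above form for the $X$-blocks and the $Y$-blocks, and $|G|<H/2$. The duration therefore equals $2mLH^2$ exactly when the word is some $w_{x,y}$.

Hence $\mathcal A_\pi$ disagrees with $M$ only on the words $w_{x,y}$ with $x\ne y$ and $\pi_i\cdot(x+y)=0$ for all $i$. For each such pair $x,y$, this holds for a fraction $2^{-L}$ of all $\pi$. Apply Lemma 6 with $W=\{w_{x,y}\}$. It remains to show that a hypothesis accepting $w_{x,y}$ exactly when $x=y$ is large.

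*Clock comparisons.* Let the hypothesis have at most $s$ locations and at most $s$ distinct constants. Suppose that a clock was last reset at position $p$ of $w_{x,y}$. At a later position $p'$ its value is
$$(p'-p)H^2+HF+G.$$
Given $p$ and $p'$, the integer $F$ depends only on $x$, the integer $G$ depends only on $y$, and $|G|<H/2$.

For a constant $c$, write $c-(p'-p)H^2=Hc_1+c_0$ with $-H/2\le c_0<H/2$. Note that $c_0$ depends only on $c$. Since $|G-c_0|<H$, the comparison of the clock with $c$ is determined by the signs of $F-c_1$ and $G-c_0$.

Fix a block and a clock last reset at a position $p$ before that block. We define the *type* of this clock as follows.

- In an $X$-block, $G$ does not depend on $p'$. The type is the list of signs of $G-c_0$ over all constants. It depends only on $y$ and has at most $2s+1$ possible values.
- In a $Y$-block, $F$ does not depend on $p'$. The type is the list of signs of $F-c_1$ over all constants and all $p'$ in the block. It depends only on $x$ and has at most $2sm+1$ possible values.

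Given the types, all comparisons in an $X$-block depend only on $x$, and all comparisons in a $Y$-block depend only on $y$. This also holds for clocks reset inside the block.

*Counting runs.* The *summary* of a run records, at the start of each of the $2L$ blocks, the location and each clock's last reset position and type. Since $(2mL+1)(2sm+1)\le36sL^5$, there are at most
$$K=\big(s\,(36sL^5)^k\big)^{2L}$$
summaries.

For a fixed summary, the number of accepting runs on $w_{x,y}$ is a product over the blocks. Each block contributes an indicator that its recorded types are correct, and the number of run segments compatible with the recorded data. Each factor depends on $x$ alone or on $y$ alone. The total number of accepting runs is therefore
$$\sum_{j=1}^{K}\xi_j(x)\,\chi_j(y)$$
for some functions $\xi_j,\chi_j$ with values in $\mathbb N$.

For an ordinary automaton, no summand can be positive at two pairs $(x,x)$ and $(y,y)$ with $x\ne y$, since it would then be positive at $(x,y)$. For an XOR automaton, the sum reduces modulo 2 to the identity matrix, which has rank $2^m$. In both cases $K\ge2^m=2^{2L^2}$. Hence $(36sL^5)^{k+1}\ge2^L$, which is the stated bound. ∎

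### Proof of Lemma 7

Choose the chains independently. In each block, a chain independently picks no index with probability $1/2$, and a uniformly random index otherwise.

Fix $y\ne0$ and a block in which $y$ is nonzero. This block contributes 1 to the parity with probability between $1/(4k)$ and $1/2$. Whatever the other blocks contribute, the parity is odd with probability at least $1/(4k)$. So all $kL-1$ parities are even with probability at most
$$e^{-(kL-1)/(4k)}\le e^{-L/8}.$$

The number of vectors with at most $\gamma L$ nonzero entries is at most $(2ek/\gamma)^{\gamma L}$. With $\lambda=\ln(2ek)>1.69$, its logarithm is
$$L\,\frac{\lambda+\ln(100\lambda)}{100\lambda}<\frac{L}{20}.$$
A union bound completes the proof. ∎

### Proof of Theorem 4

*The targets almost agree with $M$.* The target $\mathcal A_\pi$ disagrees with $M$ on $w$ only if $w$ has untimed part $\omega$, the matrix $y=y(w)$ lies in $Z\setminus\{0\}$, and $y$ vanishes on $\pi$. Let $|y_i|$ be the number of nonzero entries in block $i$. By Lemma 7, the fraction of such $\pi$ is
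$$\prod_i\Big(1-\frac{|y_i|}{2k}\Big)\le e^{-\gamma L/(2k)}.$$
By Lemma 6, it suffices to give a set $W$ on which no hypothesis agrees with $M$.

*The words.* Put $h=1/(2kL+1)$ and $\phi_{ij}=(2k(i-1)+j)h$. For $y\in\mathbb F_2^{L\times2k}$, let $w_y$ have $a_{ij}$ at time $2(i-1)+\phi_{ij}$. Let it have $b_{ij}$ one time unit later if $y_{ij}=0$, and $1+h/2$ time units later if $y_{ij}=1$. Then $w_y$ has untimed part $\omega$, and $y(w_y)=y$. Let $W$ be the set of these words.

The numbers $\phi_{ij}$ are distinct multiples of $h$ in $(0,1)$. Consider two distinct positions, including position 0, other than a pair $a_{ij},b_{ij}$. The difference of their time stamps lies in an open interval between consecutive integers, and this interval does not depend on $y$.

*A path inspects few bits.* Fix a sequence of transitions of a $k$-clock automaton with labels $\omega$. Whether it is a run on $w_y$ depends on $y_{ij}$ only if, when $b_{ij}$ is read, some clock was last reset at $a_{ij}$. That clock then also has its last reset at $a_{ij}$ just before $b_{i,1}$ is read. At this moment there are only $k$ last reset positions. So the path depends on at most $k$ bits per block, and on at most $kL$ of the $2kL$ bits in total.

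*Ordinary hypotheses.* Suppose that the hypothesis agrees with $M$ on $W$. Then it accepts $w_0$ along some path. Require that $y\in Z$ and that $y$ vanish on the bits inspected by this path. These are at most $(kL-1)+kL$ homogeneous linear equations in $2kL$ unknowns, so they have a nonzero solution $y$. The same path accepts $w_y$, although $w_y\notin M$. This is a contradiction.

*XOR hypotheses.* Each path ignores at least one bit, so it accepts an even number of words in $W$. Hence the hypothesis accepts an even number of words in $W$. On the other hand, $M$ contains $2^{2kL}-(|Z|-1)$ of them. This number is odd, because $\dim Z\ge kL+1$. So the hypothesis disagrees with $M$ on $W$. ∎
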